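# The icosahedral equations of all Shimura curves on the Humbert surface $\mathcal H_5$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagano found the equations of the Shimura curves of discriminants 6, 10, 14 and 15 in Klein's icosahedral invariants. We give one closed formula for the equations of all compact Shimura curves on the same surface, an infinite family of unbounded genus. We determine every coefficient modulo the discriminant. We find the height of the equation with a power-saving error, and we compute the equation in quasi-linear time.

## 1. Introduction

### 1.1 Setting

Let $\mathcal O$ be the ring of integers of $\mathbb Q(\sqrt5)$, let $\mathfrak d=(\sqrt5)$, and let $\chi=(\frac{\cdot}{5})$. A prime denotes conjugation. The symmetric Hilbert modular forms of even weight for $SL_2(\mathcal O)$ form the ring $\mathbb C[g_2,s_6,s_{10}]$. With
$$(\mathfrak A,\mathfrak B,\mathfrak C)=(g_2,\ 800s_6,\ 2^{10}5^5s_{10}),$$
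the Humbert surface $\mathcal H_5$ is $\mathbb P(1:3:5)$ minus the cusp $(1:0:0)$; see [N1, §2]. We rescale Nagano's coordinates $X=\mathfrak B/\mathfrak A^3$, $Y=\mathfrak C/\mathfrak A^5$:
$$x=\frac{X}{1600}=\frac{s_6}{2g_2^3},\qquad y=\frac{Y}{2^{12}5^5}=\frac{s_{10}}{4g_2^5}.$$

The Hirzebruch–Zagier divisor $\mathcal T_N$ is the union of the curves
$$az_1z_2+\lambda z_1+\lambda'z_2+b=0,\qquad (a,b,\lambda)\in\mathbb Z^2\oplus\mathfrak d^{-1},\quad ab-\lambda\lambda'=N/5 .$$
Let $\mathcal C_N$ be the part given by primitive triples. Call $N$ *admissible* if $\chi(N)\ne-1$ and $N$ is not a norm from $\mathcal O$. The following facts are known [G, Ch. V, IX], [LY].

- The compact Shimura curves on $\mathcal H_5$ are the components of the $\mathcal C_N$ with $N$ admissible. Their quaternion algebra is $B_N=(5,-N)_{\mathbb Q}$.
- $\mathcal C_N$ is irreducible if $25\nmid N$ (Franke). If $25\mid N$, our equation defines the union of its components.
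- Let $D>1$ be the discriminant of an indefinite quaternion algebra. A curve $\mathcal S_D$ attached to a maximal order, as in [N1], lies on $\mathcal H_5$ for some choice of polarization exactly when no prime $\equiv\pm1\pmod 5$ divides $D$. That curve is $\mathcal C_D$. It is birational to a quotient of $X_0^D(1)$ by an Atkin–Lehner group of order at most 4, so its genus tends to infinity with $D$.

### 1.2 Previous results

Nagano [N1] computed the equations of $\mathcal C_6,\mathcal C_{10},\mathcal C_{14},\mathcal C_{15}$ by Gröbner elimination and left $D>15$ open. Lin and Yang [LY] parametrized all genus-zero curves $\mathcal S_D$ in the Siegel threefold. Guo–Yang [GY] and Assaf–Hashimoto [AH] found models of hyperelliptic Shimura curves and of low-genus Atkin–Lehner quotients. Each of these results covers finitely many curves.

For general $N$, Bruinier and Bundschuh [BB] gave the Borcherds product with divisor $\mathcal T_N$ and its weight. This determines the degree of the equation and reduces any single case to linear algebra on Fourier expansions. Bruinier, Burgos Gil and Kühn [BBK] computed the Faltings heights of the compact $\mathcal T_N$.

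### 1.3 New results

We first define the ingredients of the formula.

**Exponents.** Put $q=e^{2\pi i\tau}$ and
$$t=\frac{\eta(\tau)^6}{\eta(5\tau)^6},\qquad \Theta=\frac{\eta(\tau)^5}{\eta(5\tau)},\qquad f=-\frac q\Theta\frac{dt}{dq}=q^{-1}+5+11q+\cdots .$$
Define $P_m\in\mathbb Z[Z]$ by $\sum_{m\ge1}P_m(Z)q^m=\Theta/(t-Z)$, and set
$$f_m=\begin{cases} fP_m(t),&\chi(m)=1,\\ 0,&\chi(m)=-1,\\ \frac12f\cdot\big(P_m(t)+25t^{-1}P_{m/5}(125/t)\big),&5\mid m.\end{cases}$$
Write $g[n]$ for the coefficient of $q^n$ in $g$, with $g[n]=0$ for $n\notin\mathbb Z$. Let $\delta(n)=2$ if $5\mid n$, and $\delta(n)=1$ otherwise. Put
$$c_m(n)=\delta(n)f_m[n],\qquad c_N^*(n)=\sum_{r^2\mid N}\mu(r)\,c_{N/r^2}(n).$$

**Degree.** For $m=5^kM$ with $5\nmid M$, put
$$S_m(s)=m^s\big(1+\chi(M)5^{k(1-2s)}\big)\sum_{r\mid M}\chi(r)r^{1-2s}.$$
Set $S_N^*=\sum_{r^2\mid N}\mu(r)S_{N/r^2}$ and
$$d_N=\tfrac54S_N^*(1),\qquad \ell_N=\frac{d}{ds}\log S_N^*(s)\Big|_{s=1}.$$
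For admissible $N=5^kM$, the Euler product gives
$$d_N=\kappa N\prod_{p\mid M}\Big(1+\frac{\chi(p)}p\Big),\qquad \ell_N=\log N+O(\log\log N),\tag{1}$$
where $\kappa=\frac52,\ \frac{5+\chi(M)}4,\ \frac65$ for $k=0$, $k=1$, $k\ge2$ respectively. For a discriminant $D$ as above, $\ell_D=\sum_{p\mid D}\frac{p+1}{p-1}\log p$.

**Three hypergeometric series.** With $(\cdot)_j$ the rising factorial, put
$$A(m,j)=\frac{\Gamma(6m+1)}{\Gamma(3m+1)\Gamma(m+1)^3}\cdot\frac{(-m)_{2j}}{4^j\,j!\,(\frac12-3m)_j},$$
$$F=\sum_{m,j\ge0}A(m,j)x^mT^{2j},\qquad G=\sum_{m,j\ge0}\frac{\partial A}{\partial m}(m,j)\,x^mT^{2j},$$
$$W=\sum_{m,j\ge0}\frac{(5m+2j)!}{4^j\,m!^2\,j!\,(\frac32)_{3m+j}}\,x^mT^{6m+2j+1}.$$
All three lie in $\mathbb Q[[x,T]]$. Substituting $y=x^2T^2$ and $m=i+2j$ gives
$$F=\sum_{i,j\ge0}\frac{(6i+10j)!}{(3i+5j)!\,(i+2j)!^2\,i!\,j!}\,x^i(-y)^j.\tag{2}$$

**Theorem 1 (the equations).** *For every admissible $N$, the curve $\mathcal C_N$ has weighted degree $d_N$ and a reduced equation*
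$$\Phi_N(x,y)=\sum_{3i+5j\le d_N}a_{ij}x^iy^j=0,\qquad a_{ij}\in\mathbb Z,\quad a_{00}=1.$$
*The integer $a_{ij}$ is the coefficient of $x^{i+2j}T^{2j}$ in the finite product*
$$F^{-2d_N}\prod_{1\le a\le 2d_N/5}\ \prod_{\substack{|b|<a\sqrt5\\ b\equiv a\ (2)}}\Big(1-x^a\exp\frac{aG+bW}{F}\Big)^{c_N^*\left((5a^2-b^2)/4\right)}.$$

**Theorem 2 (the coefficients modulo the discriminant).** *Let $p$ be a prime ramified in $B_N$. Let $H_p$ be the part of the series (2) with $3i+5j\le(p-1)/2$. Then, modulo $p$,*
$$\Phi_N\equiv1\quad(p\le5),\qquad\qquad \Phi_N\equiv H_p^{\,2d_N/(p-1)}\quad(p\ge7).$$

For $r_1,r_2>0$, define
$$V(r_1,r_2)=\min\{\operatorname{Im}z_1\operatorname{Im}z_2\,|g_2(z)|:\ |x(z)|=r_1,\ |y(z)|=r_2\}.$$
Put $c_0=2\gamma-1-\log20-2L'(2,\chi)/L(2,\chi)$, where $\gamma$ is Euler's constant.

**Theorem 3 (the size of the coefficients).** *For fixed $r_1,r_2,\epsilon>0$ and admissible $N$,*
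$$\max_{i,j}\log\big(|a_{ij}|r_1^ir_2^j\big)=d_N\big(\ell_N+c_0-\log V(r_1,r_2)\big)+O(N^{3/4+\epsilon}).$$

**Theorem 4 (computation).** *A deterministic algorithm computes $\Phi_N$ in $N^3(\log N)^{O(1)}$ bit operations.*

The case $r_1=r_2=1$ of Theorem 3 is the height of $\Phi_N$. The term $d_N\ell_N$ is what the Faltings heights in [BBK] predict. Theorem 3 adds the exact next term and a power saving. For comparison, Cohen's theorem [C] on classical modular polynomials has an error of the order of the degree. The bound in Theorem 4 is unconditional, and is quasi-linear in the number of coefficients times the height.

To my knowledge, the formula in Theorem 1 and Theorems 2–4 are new. The degree and the underlying Borcherds products are not.

**Examples.** Expanding Theorem 1 to second order gives
$$a_{10}=-240d_N-2c_N^*(1),\qquad a_{01}=15120d_N+129c_N^*(1)-2c_N^*(4)+c_N^*(5).$$
For $N=6$ and $10$ we have $d_N=5$. The triples $(c^*_N(1),c^*_N(4),c^*_N(5))$ are $(264,-136476,612720)$ and $(3400,3471300,19228400)$. Hence
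$$3125\,\Phi_6=3125-3375X+243Y,\qquad \Phi_{10}=1-5X+Y,$$
which are Nagano's equations. Theorem 2 gives $\Phi_{14}\equiv(1+120x)^5\pmod{14}$ and $\Phi_{21}\equiv(1+120x)^{10}\pmod{21}$.

## 2. Borcherds products and integrality

Put $Q=e^{\pi i(z_1+z_2)}$ and $w=\pi i(z_1-z_2)/\sqrt5$. The elements of $\mathfrak d^{-1}$ are $\nu=\frac12(a+b/\sqrt5)$ with $a\equiv b\pmod2$. Write
$$\mathbf e_\nu=e^{2\pi i(\nu z_1+\nu'z_2)}=Q^ae^{bw},\qquad n(\nu)=5\nu\nu'=(5a^2-b^2)/4.$$

Let $\mathcal M^\pm$ be the space of weakly holomorphic forms $g$ of weight 0, level 5 and character $\chi$ with $g[n]=0$ whenever $\chi(n)=\mp1$. Put $g|U_p=\sum g[pn]q^n$ and $g^\iota(\tau)=g(-1/5\tau)$. We use two results from [BB, §§3–4].

**(a)** A form $g\in\mathcal M^\pm$ satisfies $g^\iota=\pm\sqrt5\,g|U_5$ and is determined by its principal part at $\infty$. If $\chi(m)\neq\mp1$, there is a form $f_m^\pm=q^{-m}/\delta(m)+O(1)$ in $\mathcal M^\pm$. Also $f_1^+=f$.

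We set $f_m^\pm=0$ for all other $m$, including non-integers, and $c_m^\pm(n)=\delta(n)f_m^\pm[n]$.

**(b)** For admissible $m$, the product
$$\Psi_m=\prod_{\nu\in\mathfrak d^{-1},\ \nu\gg0}(1-\mathbf e_\nu)^{c_m^+(n(\nu))}$$
converges for $\operatorname{Im}z_1\operatorname{Im}z_2>m/5$. It continues to a holomorphic Hilbert modular form, possibly with a character, of weight $\frac52S_m(1)$. Its divisor on $\mathbb H^2$ is $\mathcal T_m$, with multiplicities one.

We set $\Psi_m=1$ when $f_m^+=0$. The next lemma is a Faber-polynomial computation; compare [R].

**Lemma 5.** *Put $E_m=f_m^++f_m^-$ and $\tilde E_m=f_m^+-f_m^-$. Then*
$$E_m=fP_m(t),\qquad E_{5m}|U_5=E_m,\qquad \tilde E_{5m}=5\tilde E_m|U_5=25ft^{-1}P_m(125/t).$$
*Consequently $f_m^+=f_m$, and all $c_m^\pm(n)$ are integers.*

*Proof.* By (a), $E_m^\iota=\sqrt5\,\tilde E_m|U_5$ and $\tilde E_m^\iota=\sqrt5\,E_m|U_5$. The series $\tilde E_m|U_5$ has no principal part. So $E_m=q^{-m}+O(1)$ is holomorphic at the cusp 0. These properties characterize $E_m$, since a holomorphic form of weight 0 and character $\chi$ vanishes.

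The coefficient of $Z^k$ in $P_m$ is $-\operatorname{Res}_{q=0}(q^{-m}/f)\,t^{-k-1}dt$. This is the coefficient of $t^k$ when $q^{-m}/f$ is expanded in powers of $1/t$. Hence $fP_m(t)=q^{-m}+O(1)$. The transformation law of $\eta$ gives
$$t^\iota=125/t,\qquad f^\iota=5^{3/2}f/t.$$
Thus $fP_m(t)$ is holomorphic at 0 and equals $E_m$.

The form $\tilde E_{5m}$ is holomorphic at $\infty$. So $E_{5m}|U_5=\tilde E_{5m}^\iota/\sqrt5=q^{-m}+O(1)$ is holomorphic at 0, and it equals $E_m$. Applying $\iota$ gives $\tilde E_{5m}=\sqrt5E_m^\iota$, which yields both expressions for $\tilde E_{5m}$.

Finally, $\tilde E_m=\chi(m)E_m$ for $5\nmid m$. So all $E_m$ and $\tilde E_m$ have integer coefficients, and
$$c_m^\pm(n)=E_m[n]\ \text{ if }\chi(n)=\pm1,\qquad c_m^\pm(n)=E_m[n]\pm\tilde E_m[n]\ \text{ if }5\mid n.\tag{3}$$
This proves the lemma. ∎

For admissible $N$ put
$$\Psi_N^*=\prod_{r^2\mid N}\Psi_{N/r^2}^{\mu(r)}=\prod_{\nu\gg0}(1-\mathbf e_\nu)^{c_N^*(n(\nu))}.$$
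By Möbius inversion its divisor is $\mathcal C_N$ and its weight is $2d_N$. It is symmetric and translation invariant. Its character is trivial, because conjugates of translations generate $SL_2(\mathcal O)$. Its weight is even, because its constant term is 1 and $\mathcal O$ has a unit of norm $-1$. Therefore
$$\Psi_N^*=g_2^{d_N}\,\Phi_N(x,y)\tag{4}$$
for a polynomial $\Phi_N$ supported on $3i+5j\le d_N$, with $a_{00}=1$. It is squarefree, because the divisor of $\Psi_N^*$ is reduced.

Let $\Lambda$ be the ring of formal series $b_0+\sum_{\nu\gg0}b_\nu\mathbf e_\nu$ with integer coefficients that are invariant under $\nu\mapsto\nu'$ and under totally positive units. We have $s_{10}=s_5^2$ with $s_5$ odd in $w$, and the classical expansions
$$g_2\in1+120\Lambda,\quad g_2=1+O(Q),\quad s_6=2Q\cosh w+O(Q^2),\quad s_5=2Q\sinh w+O(Q^2).\tag{5}$$
The forms $s_6$ and $(s_6^2-g_2s_{10})/4$ have integer Fourier coefficients [Na]. So $2x$ and $x^2-y$ lie in $\Lambda$.

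**Lemma 6.** $\Lambda=\mathbb Z[[2x,\,x^2-y]]\subset\mathbb Z[[x,y]]$.

*Proof.* Consider the lowest power $Q^a$ occurring in a nonzero element of $\Lambda$. Multiplication by the units $(3\mp\sqrt5)/2$ changes the trace $a$ of $\nu$ to $(3a\mp b)/2$. By minimality, the terms $Q^ae^{bw}$ that occur have $|b|\le a$.

Their sum is therefore a symmetric integer polynomial in $Qe^w$ and $Qe^{-w}$. So it is an integer polynomial in $Q(e^w+e^{-w})$ and $Q^2$. These are the leading terms of $2x$ and $x^2-y$, and they are algebraically independent. Subtracting and repeating gives a unique expansion. ∎

Since $\Psi_N^*/g_2^{d_N}\in\Lambda$, we conclude that $\Phi_N\in\mathbb Z[x,y]$.

## 3. Proof of Theorem 1

Put $T=s_5g_2^{1/2}/s_6$, so that $y=x^2T^2$. By (5), $x/Q$ and $T/w$ are power series in $(Q,w)$ with constant term 1, and they are even in $w$. Thus $(x,T)$ are coordinates at $(Q,w)=(0,0)$.

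**Proposition 7.** $g_2^{1/2}=F$, $\ w=W/F$, *and* $Q=x\exp(G/F)$.

Theorem 1 follows by substituting these identities into (4). Indeed, $3i+5j\le d_N$ implies $i+2j\le2d_N/5$, so factors with $a>2d_N/5$ do not affect $a_{ij}$.

The proof uses the method of Gelfand–Kapranov–Zelevinsky [GKZ]. That method was applied to another model of the same K3 family in [HNU].

*Proof.* **Step 1: normalizing the periods.** We use the following result of [N2], recalled in [N1, §2.3]. Away from the cusp,
$$\mathsf z^2=\mathsf x^3-(16\mathsf y^3-20\mathfrak A\mathsf y^2)\mathsf x^2+20\mathfrak B\mathsf y^3\mathsf x+\mathfrak C\mathsf y^4$$
is a Weierstrass model of a K3 surface. When $(\mathfrak A,\mathfrak B,\mathfrak C)$ are the values of the modular forms at $z$, its period point is $(z_1z_2:-1:z_1:z_2)$, up to a constant linear change of coordinates.

So the periods of $\Omega=d\mathsf x\,d\mathsf y/\mathsf z$ locally span $\varphi(z)\langle1,z_1,z_2,z_1z_2\rangle$ for some holomorphic $\varphi$. Off the discriminant,
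$$\mathcal V=\frac{\int\Omega\wedge\bar\Omega}{\operatorname{Im}z_1\operatorname{Im}z_2}$$
is a constant times $|\varphi|^2$. The Weierstrass models have only rational double points. By simultaneous resolution, $\mathcal V$ is continuous and positive everywhere.

The substitution $(\mathsf x,\mathsf y,\mathsf z)\mapsto(k^6\mathsf x,k^2\mathsf y,k^9\mathsf z)$ shows that passing to $(k^2\mathfrak A,k^6\mathfrak B,k^{10}\mathfrak C)$ multiplies the periods by $k^{-1}$. Hence $\mathcal V$ descends to $\mathcal H_5$.

A general curve of degree 15 in $\mathbb P(1:3:5)$ is compact and misses the cusp. On it, $\log\mathcal V$ is continuous and is harmonic off a finite set, so it is constant. Any two such curves meet. Therefore $\mathcal V$, and hence $\varphi$, is constant.

It follows that the periods for the parameters $(1,X,Y)$ span $g_2^{1/2}\langle1,z_1,z_2,z_1z_2\rangle$. This space contains $g_2^{1/2}$, $g_2^{1/2}w$ and $g_2^{1/2}\log Q$.

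**Step 2: differential equations.** Put $\xi_1=\mathsf x/\mathsf y^2$, $\xi_2=\mathsf y$, $\xi_3=\mathsf y/\mathsf x$, so that $\xi_1\xi_2\xi_3=1$. Then
$$\Omega=(\alpha_0+\alpha_1\xi_1+\alpha_2\xi_2+\alpha_3\xi_3+\alpha_4\xi_3^2)^{-1/2}\,\frac{d\mathsf x\,d\mathsf y}{\mathsf x\mathsf y},\qquad \alpha=(20,1,-16,20X,Y).$$
At a very general parameter, a transcendental class is orthogonal to every curve. So it is represented, over $\mathbb Q$, by a compact cycle in $\mathsf{xyz}\ne0$. We may therefore vary all the $\alpha_i$ and differentiate a period $\Pi$ under the integral sign. This gives
$$\partial_0\partial_4\Pi=\partial_3^2\Pi,\qquad \partial_1\partial_2\partial_3\Pi=\partial_0^3\Pi.$$
By homogeneity and torus invariance, $\Pi=\alpha_0^{-1/2}P(x,T)$ with
$$x=-\frac{\alpha_1\alpha_2\alpha_3}{64\alpha_0^3},\qquad T^2=\frac{4\alpha_0\alpha_4}{\alpha_3^2}.$$
These agree with our $x$ and $T$. With $\theta=x\partial_x$ and $\vartheta=T\partial_T$, the two equations become
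$$\vartheta(\vartheta-1-6\theta)P=T^2(\theta-\vartheta)(\theta-\vartheta-1)P,$$
$$\theta^2(\theta-\vartheta)P=8x(6\theta-\vartheta+1)(6\theta-\vartheta+3)(6\theta-\vartheta+5)P.$$

**Step 3: solving them.** For $P=\sum C(m,l)x^mT^l$, the equations read
$$l(l-1-6m)\,C(m,l)=(l-m-1)(l-m-2)\,C(m,l-2),$$
$$m^2(m-l)\,C(m,l)=8(6m-l-1)(6m-l-3)(6m-l-5)\,C(m-1,l).$$
For integers $m,l\ge0$, both multipliers on the left vanish only at $(0,0)$ and $(0,1)$. So a power series solution is determined by $C(0,0)$ and $C(0,1)$.

Taking ratios of consecutive coefficients shows that $F$ and $W$ are solutions. Comparing the two initial coefficients gives $g_2^{1/2}=F$ and $g_2^{1/2}w=W$.

The numbers $C(m,2j)=A(m,j)$ satisfy the recurrences for complex $m$ as well. So $\sum_{m,j\ge0}A(m+\rho,j)x^{m+\rho}T^{2j}$ solves the first equation, and it solves the second up to terms divisible by $\rho^2$. Differentiating at $\rho=0$ shows that $F\log x+G$ is a formal solution.

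Subtracting it from the solution $F\log Q$ leaves the power series solution $F\log(Q/x)-G$. This is even in $T$ and has constant term zero, so it vanishes. ∎

## 4. Proof of Theorem 2

Write $N=5^kM$ with $5\nmid M$. The primes ramified in $B_N$ are the inert primes dividing $N$ to odd order, together with 5 if $\chi(M)=-1$. We first show that
$$\Psi_N\in1+p\Lambda\quad\text{for each such prime }p.\tag{6}$$

**Inert $p$.** Put $m=N/p$. The Hecke operator $g\mapsto g(p\tau)-p\,g|U_p$ maps $\mathcal M^-$ to $\mathcal M^+$. Comparing principal parts, it sends $f_m^-$ to $f_N^+-pf_{N/p^2}^+$. Thus
$$c_N(n)=p\,c_{N/p^2}(n)+c_m^-(n/p)-p\,c_m^-(pn).$$
Since $p\mid n(\nu)$ exactly when $\nu\in p\mathfrak d^{-1}$, we obtain
$$\Psi_N=\Psi_{N/p^2}^{\,p}\prod_{\nu\gg0}\left(\frac{1-\mathbf e_{p\nu}}{(1-\mathbf e_\nu)^p}\right)^{c_m^-(p\,n(\nu))}\equiv\Psi_{N/p^2}^{\,p}\pmod p.$$
If $p^2\nmid N$, then $\Psi_{N/p^2}=1$. Induction on the odd exponent of $p$ proves (6).

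**The prime 5.** For $\chi(n)\ne-1$, Lemma 5 gives
$$c_{5m}(n)=E_m[n/5]+5\tilde E_m[5n].$$
In $\Psi_{5m}$, apply the congruence $(1-\mathbf e_\nu)^5\equiv1-\mathbf e_{5\nu}$ to the second summand of the exponent. Only factors $1-\mathbf e_{\varpi\nu}$ remain, where $\varpi=(5+\sqrt5)/2$. The exponent of such a factor is $E_m[n(\nu)]$, plus $\tilde E_m[n(\nu)]$ if $5\mid n(\nu)$. By (3) this is $c_m(n(\nu))$. Hence
$$\Psi_{5m}(z_1,z_2)\equiv\Psi_m(\varpi z_1,\varpi'z_2)\pmod5.$$
If $\chi(M)=-1$, then $\Psi_M=1$, and (6) follows by induction on $k$.

The same arguments apply to each $N/r^2$, so $\Psi_N^*\in1+p\Lambda$. By (4), Lemma 6 and Proposition 7,
$$\Phi_N\equiv g_2^{-d_N}=F^{-2d_N}\pmod{p\,\mathbb Z[[x,y]]}.$$
For $p\le5$ we are done, because $g_2\in1+120\Lambda$.

For $p\ge7$ we use the standard constant-term argument for Dwork congruences. Put
$$\mathcal L=\xi_1+\xi_2+x(\xi_1\xi_2)^{-1}-y(\xi_1\xi_2)^{-2}.$$
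By (2), $F$ is the constant term in $\xi_1,\xi_2$ of $\mathcal B=\sum_n\binom{2n}n\mathcal L^n=(1-4\mathcal L)^{-1/2}$, regarded as a formal series graded by $n$. We have
$$\mathcal B=(1-4\mathcal L)^{(p-1)/2}\,\mathcal B^p.$$
Modulo $p$, every exponent of $\xi_1,\xi_2$ in $\mathcal B^p$ is divisible by $p$. In the first factor these exponents have absolute value less than $p$, and the constant term is congruent to $H_p$. Taking constant terms gives $F\equiv H_pF^p$, that is, $F^{1-p}\equiv H_p$. By (1), $p-1$ divides $2d_N$, and the theorem follows. ∎

## 5. Proof of Theorem 3

Write $z_k=u_k+iv_k$. Throughout, $v=(v_1,v_2)$ stays in a fixed compact subset of $\mathbb R_{>0}^2$, on which implied constants may depend. The value of $\epsilon$ may change from line to line.

Let $m\le N$ be admissible. We estimate the Fourier coefficients
$$b_\nu(v)=\frac1{\sqrt5}\int_{\mathbb R^2/\mathcal O}\log|\Psi_m(u+iv)|\,e^{-2\pi i(\nu u_1+\nu'u_2)}\,du.$$

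Since $m$ is not a norm, no component of $\mathcal T_m$ has $a=0$. The components in $\mathbb H^2$ are therefore
$$(z_1+\lambda'/a)(z_2+\lambda/a)+R_a=0,\qquad R_a=\frac m{5a^2},\tag{7}$$
where $a\ge1$, $\lambda\in\mathfrak d^{-1}$ and $\lambda\lambda'+m/5\in a\mathbb Z$. Summing over these $\lambda$ modulo $a\mathcal O$, put
$$K_a(\nu)=\sum_\lambda e^{2\pi i\operatorname{tr}(\nu\lambda')/a}.$$

### 5.1 The constant coefficient

**Lemma 8.** $b_0(v)=\frac54\big(S_m'(1)+S_m(1)(c_0-\log v_1v_2)\big)+O(m^{1/2+\epsilon})$, *where $S_m'=dS_m/ds$.*

*Proof.* The number $K_a(0)$ counts the $\omega\in\mathcal O/a\mathfrak d$ with $\omega\omega'\equiv m\pmod{5a}$. Write $m=5^kM$ and $a=5^ja_0$, with $5\nmid Ma_0$. The count is a product of two factors.

The factor at 5 is $5^j$ if $j<k$, and $(1+\chi(M))5^j$ if $j\ge k$. For the other factor, use the Gauss sum $\sum_{\omega\bmod c}e^{2\pi ih\omega\omega'/c}=\chi(c)c$, valid for $(c,5h)=1$. It gives
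$$a_0\sum_{c\mid a_0}\frac{\chi(c)}c\sum_{r\mid(c,m)}r\,\mu(c/r).$$
Summing over $a$, we find
$$\sum_{a\ge1}K_a(0)R_a^s=5^{-s}S_m(s)\frac{\zeta(2s-1)}{L(2s,\chi)}\qquad(\operatorname{Re}s>1).\tag{8}$$

For fixed $z_1$, the Laplacian of $\log|\Psi_m|$ in $z_2$ is $2\pi$ times the sum of the point masses at the zeros. By (7), these zeros have imaginary parts $R_av_1/|z_1+\lambda'/a|^2$. Average over $u$ and unfold. This expresses $\partial^2b_0/\partial v_2^2$ as $\frac{2\pi}{\sqrt5}\sum_aK_a(0)$ times the push-forward of $du$ under $u\mapsto R_av_1/(u^2+v_1^2)$.

By the product expansion, $b_0=0$ for large $v_2$. Integrating twice and rescaling $u$ gives
$$b_0=\frac{2\pi}{\sqrt5}\sum_aK_a(0)\int_{\mathbb R}\Big(\frac{R_a}{1+u^2}-v_1v_2\Big)_+du.$$
Now use (8) and the Mellin formula
$$(R-R')_+=\frac1{2\pi i}\int_{(2)}\frac{R^s\,(R')^{1-s}}{s(s-1)}\,ds\qquad(R,R'>0).$$
We obtain
$$b_0=\frac{2\pi}{\sqrt5}\cdot\frac1{2\pi i}\int_{(2)}\frac{\sqrt\pi\,\Gamma(s-\frac12)}{\Gamma(s+1)(s-1)}\,\frac{\zeta(2s-1)}{L(2s,\chi)}\,5^{-s}S_m(s)(v_1v_2)^{1-s}\,ds.$$

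Move the contour to $\operatorname{Re}s=\frac12+\epsilon$. There the integrand is $O(m^{1/2+2\epsilon}|s|^{-2})$, by Stirling's formula and the convexity bound for $\zeta$. The only pole crossed is the double pole at $s=1$. Its residue gives the stated main term, since
$$L(2,\chi)=\frac{4\pi^2}{25\sqrt5},\qquad \frac{\Gamma'}{\Gamma}\Big(\frac12\Big)-\frac{\Gamma'}{\Gamma}(2)=-1-\log4.\qquad∎$$

### 5.2 The other coefficients

We need two known results.

**(c)** Zagier's expression for $K_a(\nu)$ in terms of Kloosterman sums [Z, §4], combined with Weil's bound, gives
$$K_a(\nu)\ll_\epsilon a^{1/2+\epsilon}\,(a,n(\nu))^{1/2},$$
uniformly in $m$ and in $\nu\ne0$.

**(d)** Let $\mathcal Q_{s-1}$ be the Legendre function of the second kind, and put
$$h_{s,R}(z)=\mathcal Q_{s-1}\Big(1+\frac{|z_1z_2+R|^2}{2Rv_1v_2}\Big).$$
By [B] (see also [BBK, §§2, 4]), there are constants $C,C'$ such that, as $s\downarrow1$,
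$$\sum_{a,\lambda}h_{s,R_a}\Big(z_1+\frac{\lambda'}a,z_2+\frac\lambda a\Big)-\frac C{s-1}\ \longrightarrow\ C'-\log|\Psi_m(z)|-\tfrac54S_m(1)\log v_1v_2.$$
The convergence is uniform on a compact set once the finitely many terms singular on that set are removed.

**Lemma 9.** *For $\nu\ne0$ and $\xi=\max(|\nu|,|\nu'|)$,*
$$b_\nu(v)\ll(N\xi)^\epsilon\big(N^{3/4}\xi^{-2}+N^{1/2}\xi^{-1}\big).$$

*Proof.* By symmetry we may assume $\xi=|\nu'|$. Note that $\xi\ge5^{-1/2}$. For $s\ge1$,
$$0\le h_{s,R}\le h_{1,R}=\log\frac{|z_2+R/\bar z_1|}{|z_2+R/z_1|}.$$
Put $\rho=Rv_1/|z_1|^2$. The Fourier transform of $h_{1,R}$ in $u_2$, at frequency $\pm\xi$, has absolute value
$$k(\rho)=\frac{e^{-2\pi\xi|v_2-\rho|}-e^{-2\pi\xi(v_2+\rho)}}{2\xi}.$$
At frequency zero it equals $2\pi\min(\rho,v_2)$. Hence $\int h_{1,R}\,du\le2\pi^2R$.

By (c), $\sum_a|K_a(\nu)|R_a$ converges. So we may unfold (d) and let $s\downarrow1$ by dominated convergence. With $J^2=mv_1/(5|z_1|^2)$, this gives
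$$b_\nu\ll\sum_{r\mid n(\nu)}\int_{\mathbb R}r^{1/2}\sum_{a:\ r\mid a}a^{1/2+\epsilon}\,k(J^2/a^2)\,du_1.$$
Fix $r$ and split the sum according to $\rho=J^2/a^2$.

If $\rho\notin(v_2/2,2v_2)$, then $k(\rho)\ll\xi^{-2}\min(1,\rho)$. These terms contribute $O(J^{3/2+\epsilon}\xi^{-2})$ to the integrand.

If $\rho\in(v_2/2,2v_2)$, then $a\asymp J$, and so $r\ll J$. Consecutive values of $\rho$ differ by $\gg r/J$. These terms contribute
$$\ll r^{1/2}J^{1/2+\epsilon}\xi^{-1}\Big(1+\frac J{r\xi}\Big)\ll J^{1+\epsilon}\xi^{-1}+J^{3/2+\epsilon}\xi^{-2}.$$

Finally, $J\ll\sqrt N/(1+|u_1|)$, and $n(\nu)$ has $O(\xi^\epsilon)$ divisors. Integrating over $u_1$ proves the lemma. ∎

### 5.3 Conclusion

Fix a smooth radial probability density on the unit ball of $\mathbb C^2$, and let $\phi$ be its rescaling to radius $N^{-1/4}$. Convolution with $\phi$ multiplies the bound in Lemma 9 by $O((1+\xi N^{-1/4})^{-3})$. Summed over the rank-two lattice of $\nu$, the nonzero frequencies contribute $O(N^{3/4+\epsilon})$. Convolution changes the main term of Lemma 8 by $O(N^{3/4+\epsilon})$.

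Summing over $m=N/r^2$ with the weights $\mu(r)$, we obtain, uniformly on compact sets,
$$(\phi*\log|\Psi_N^*|)(z)=d_N(\ell_N+c_0-\log v_1v_2)+O(N^{3/4+\epsilon}).\tag{9}$$

Let $H$ be the left side of Theorem 3, and let $H_0$ be its main term. The torus $|x|=r_1$, $|y|=r_2$ misses the cusp. So it is the image of a compact subset of $\mathbb H^2$ on which $g_2\neq0$. The function $v_1v_2|g_2|$ is invariant, and it attains the minimum $V(r_1,r_2)>0$ at some point $z^0$ of this set.

*Upper bound.* The function $\log|\Psi_N^*|$ is subharmonic, so it is at most its convolution with $\phi$. By (4) and (9), $\log|\Phi_N|\le H_0+O(N^{3/4+\epsilon})$ on the torus. Cauchy's inequality gives the same bound for $H$.

*Lower bound.* There is a point $z$ within $N^{-1/4}$ of $z^0$ at which $\log|\Psi_N^*|$ is at least the average (9) at $z^0$. Moving from $z^0$ to $z$ changes each of $\log|x|$, $\log|y|$ and $\log|g_2|$ by $O(N^{-1/4})$. Therefore
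$$H_0-O(N^{3/4+\epsilon})\le\log|\Phi_N(x(z),y(z))|\le H+O(d_NN^{-1/4}+\log d_N).$$
Since $d_N\ll N^{1+\epsilon}$, the theorem follows. ∎

## 6. Proof of Theorem 4

We write $\tilde O$ to suppress powers of $\log N$. Over any commutative ring, power series of length $n$ can be composed in $n(\log n)^{O(1)}$ ring operations [KL, Theorem 1]. By Newton iteration [BK], the same bound holds for reversion, inversion and exponentiation, provided the relevant leading coefficients and small integers are units.

Put $I=\lfloor2d_N/5\rfloor=\tilde O(N)$, and let $p>6I$ be a prime. We evaluate Theorem 1 in
$$\mathbb F_p[x,T]/(x^{I+1},T^{I+1}).$$
No denominator that occurs is divisible by $p$. Each of the following steps takes $\tilde O(N^2)$ operations in $\mathbb F_p$.

1. **Exponents.** The coefficients of $P_m$ are the numbers $(\Theta t^{-k-1})[m]$ with $0\le k<m$. They cost $\tilde O(m^2)$ operations in total, and $\sum_r(N/r^2)^2\ll N^2$. This expresses $\sum_r\mu(r)f_{N/r^2}$ as $f$ times a Laurent polynomial in $t$. One composition with $1/t$ gives $c_N^*(n)$ for all $n\le5I^2/4$.

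2. **Hypergeometric series.** Compute $F$, $G$ and $W$ from the ratios of consecutive coefficients, differentiating these ratios in $m$ for $G$. Then compute $w=W/F$ and $Q=x\exp(G/F)$.

3. **The logarithm of the product.** Expand $\log\Psi_N^*$ as $\sum_{a\le I}\sum_b\gamma_{ab}Q^ae^{bw}$. For each $a$, one composition with $e^w-1$, followed by multiplication by a power of $e^{-w}$, converts the inner sum to a series in $w$. This gives a polynomial $\mathcal P(Q,w)$ modulo $(Q^{I+1},w^{I+1})$.

4. **Substitution.** Revert $w=w(x,T)$ as a series in $T$ over $\mathbb F_p[x]/(x^{I+1})$. By one composition, express $Q$ as a series $\hat Q(x,w)$. Form $\mathcal P(\hat Q(x,w),w)$ by composing in $x$ over $\mathbb F_p[w]/(w^{I+1})$. Then substitute $w=w(x,T)$ over $\mathbb F_p[x]/(x^{I+1})$. Each of these uses $\tilde O(I)$ operations in a ring whose operations cost $\tilde O(I)$.

5. **Output.** Exponentiate, multiply by $F^{-2d_N}$, and read off $a_{ij}\bmod p$.

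By Theorem 3 and (1), $\log|a_{ij}|\ll N(\log N)^2$. By Chebyshev's estimate, the primes between $6I$ and $CN(\log N)^2$ therefore determine the $a_{ij}$, for a suitable absolute constant $C$. There are $\tilde O(N)$ such primes, each with $O(\log N)$ bits. Fast Chinese remaindering costs $\tilde O(N)$ for each of the $\tilde O(N^2)$ coefficients. The total is $\tilde O(N^3)$ bit operations. ∎
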